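\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{polyagain}{Theorem~\ref{thm:poly}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Treewidth is Nearly Linear in Maximum Degree\\ on Graphs Excluding a Planar Induced Minor}
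\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced minors of a graph are the graphs that arise from its induced subgraphs by contracting edges.
We prove that a graph of maximum degree $\Delta\geq 2$ that excludes some $k$-vertex planar graph as an induced minor has treewidth at most $\Delta\cdot(k\log\Delta)^{O(1)}$.
The dependence on $\Delta$ is optimal up to the polylogarithmic factor.

Bonnet, Hodor, Korhonen, and Masařík obtained the bound $\Delta^{f(k,t)}$ when $K_{t,t}$ is also excluded as a subgraph, and Hickingbotham, Illingworth, Micek, and Walczak recently obtained $\Delta^{f(k)}$ in general.
Our result shows that the conjectured bound $f(k)\Delta$ holds up to a fixed power of $\log\Delta$, with a polynomial function~$f$.
\end{abstract}

\section{Introduction}

A graph is an \emph{induced minor} of $G$ if it arises from an induced subgraph of $G$ by contracting edges.
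Starting from an arbitrary subgraph instead gives the \emph{minors} of~$G$.
Excluding a planar minor bounds the treewidth~\cite{RS86}.
Excluding a planar induced minor does not, because all induced minors of a clique are cliques.
Korhonen proved that it does once the maximum degree $\Delta(G)$ is bounded.

\begin{theorem}[\cite{Korhonen}]\label{thm:korhonen}
If $G$ excludes a $k$-vertex planar graph as an induced minor, then $\tw(G)\leq k^{O(1)}2^{O(\Delta(G)^5)}$.
\end{theorem}

Bonnet, Hodor, Korhonen, and Masařík~\cite{BHKM} lowered this to $\Delta(G)^{f(k,t)}$ for graphs with no $K_{t,t}$ subgraph.
They asked which of the four bounds
\[
\Delta(G)^{f(k)},\qquad f(k)\Delta(G)^{k^{O(1)}},\qquad f(k)\Delta(G)^{O(1)},\qquad f(k)\Delta(G)
\]
hold without that hypothesis~\cite[Question~1]{BHKM}.
Hickingbotham, Illingworth, Micek, and Walczak~\cite[Theorem~1.6]{HIMW} established the first one, as a consequence of their work on asymptotic dimension.
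To our knowledge, theirs is the best previous bound.

We bring the exponent of the maximum degree down to $1+o(1)$.
Throughout, we assume that $k\geq2$ and $\Delta(G)\geq 2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every graph $G$ excluding a $k$-vertex planar graph as an induced minor satisfies $\tw(G)\leq \Delta(G)\,(k\log\Delta(G))^{c}$.
\end{theorem}

This proves the second and third bounds above, and the fourth up to a polylogarithmic factor.
Cliques show that the factor $\Delta(G)$ is needed.
The following weaker statement has a short proof. We establish it first and then use it for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:poly}
If $G$ excludes a $k$-vertex planar graph as an induced minor, then $\tw(G)\leq(k\Delta(G))^{O(1)}$.
\end{theorem}

Chudnovsky~\cite[Open problem~4.1]{Dagstuhl} asked whether $n$-vertex graphs of maximum degree $O(\log n)$ have treewidth $O(\log n)$ when a grid is excluded as an induced minor and a biclique as a subgraph.
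The earlier results give a power of $\log n$ that depends on the excluded graphs.
Theorem~\ref{thm:main} gives $\log n\cdot(\log\log n)^{O(1)}$, even when bicliques are allowed.

A natural way to find an induced subgraph of small degree and large treewidth is to sample paths from a multicommodity flow.
Korhonen and Lokshtanov~\cite{KL} and Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL} use such flows to find induced minors.
Sampling alone costs a factor that depends on $|V(G)|$, and $|V(G)|$ is not bounded in terms of $\Delta(G)$.
We therefore sample only short pieces of paths, which the local lemma can control.
The sample may miss some cuts.
We show that each relevant missed cut meets many \emph{zones}, which are connected sets lying far from each other.
Zones may be dense and arbitrarily large, but they can all be sparsified at once, so a factor $\Delta(G)$ is lost only once.
Sections~\ref{sec:shortcut} and~\ref{sec:poly} prove Theorem~\ref{thm:poly}, and Sections~\ref{sec:cuts} to~\ref{sec:main} prove Theorem~\ref{thm:main}.

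We were not able to remove the logarithms, so the last part of the question in~\cite{BHKM} remains open.

\begin{question}
Is there a function $f$ such that $\tw(G)\leq f(k)\Delta(G)$ whenever $G$ excludes a $k$-vertex planar graph as an induced minor? Can $f$ be a polynomial?
\end{question}

The existence of $f$ would follow from the conjecture of Gartland and Lokshtanov on dominated balanced separators; see~\cite{CMPR} for its status.

\section{Preliminaries}

Logarithms are in base~2, and constants hidden in $O(\cdot)$ are absolute unless indicated by a subscript.
The graph $G$ is simple, and we write $\Delta=\Delta(G)$.
Multigraphs have no loops.
Families of sets or of paths may contain repeated members.

We write $N[v]$ and $N^2[v]$ for the balls of radius 1 and 2 around $v$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in~$X$.
A vertex set is \emph{connected} if it induces a connected graph.
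Two vertex sets \emph{touch} if they intersect or are joined by an edge.
The \emph{cut} $\partial X$ is the set of edges with exactly one end in $X$, and $E(X,Y)$ is the set of edges between $X$ and~$Y$.
For a partition $\cP$ of the vertices of a multigraph $H$, we obtain $H/\cP$ by identifying each part to a vertex.
This is a minor of $H$ if all parts are connected.

We use Chernoff bounds and the asymmetric Lovász local lemma~\cite{AS}.
We also use the following fact, obtained by repeatedly removing a lowest subtree with at least $s$ vertices from a spanning tree.

\begin{observation}\label{obs:group}
A connected graph with at least $s$ vertices and maximum degree at most $r\geq 2$ has a partition into connected sets of size between $s$ and $rs$.
\end{observation}

\section{Shortcutting technique}\label{sec:shortcut}

We rely on the treewidth sparsifier of Chekuri and Chuzhoy.

\begin{theorem}[\cite{CC15}]\label{thm:sparsifier}
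Every graph of sufficiently large treewidth $w$ contains a subdivision of a subcubic graph with $w^{O(1)}$ vertices and treewidth at least $w/\log^{O(1)}w$.
\end{theorem}

For $A\subseteq V(G)$, let $N^A[v]:=N[v]\cup(N^2[v]\setminus A)$.
A family $\cC$ of connected sets of $G$ is \emph{$D$-scattered} if there is a set $A$ such that $G[A]$ is $D$-degenerate and each $N^A[v]$ meets at most $D$ members of~$\cC$.
A vertex may still have many neighbors in a single member.
The next lemma deals with this by adding a shortcutting step to Korhonen's contraction--uncontraction technique~\cite{Korhonen}.

\begin{lemma}\label{lem:shortcut}
Suppose that the intersection graph of a $D$-scattered family $\cC$ in $G$ has sufficiently large treewidth~$t$.
Then $G$ has an induced subgraph of maximum degree at most $11D$ and treewidth at least $\sqrt t/(2D)-1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:sparsifier}, the intersection graph has a subcubic subgraph $F$ with $\tw(F)\geq\sqrt t$ and no isolated vertex.
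For each edge $CC'$ of $F$, choose a \emph{terminal} in $C\cap C'$.
For each $C\in V(F)$, we will connect its at most three terminals by two possibly trivial paths with a common end.

We choose these paths one by one.
Let $S$ be the union of $A$ and the paths chosen so far.
The next path, say for $C$, is a shortest path between its prescribed ends in
\[G[C\cup(S\cap N(C\setminus A))].\]
Its vertices outside $S$ are called \emph{new}; they lie in $C\setminus A$.
If the path meets $N[v]$, then $C$ meets $N^A[v]$.
So each $N[v]$ meets at most $2D$ paths.

List the new vertices of the last path, then those of the previous path, and so on.
Finish with $A$, ordered so that each vertex has at most $D$ earlier neighbors in~$A$.
Suppose that an earlier neighbor of $v$ is a new vertex of a path~$P$.
Then $v$ belonged to $S\cup V(P)$ when $P$ was chosen, and hence to the graph in which $P$ is shortest.
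So $v$ has at most three neighbors on~$P$.
It follows that every vertex has at most $6D+D$ earlier neighbors.

Now go through the list.
If the current vertex $v$ lies on no path, skip it.
Otherwise, for each path containing at least three later neighbors of $v$, replace the portion strictly between the first and the last of them by $v$, and reduce the resulting walk to a path.
The union of the paths never gains a vertex.
Also, a vertex not yet processed lies only on paths that contained it initially.
Thus the later neighbors of $v$ lie on at most $2D$ paths when $v$ is processed, and at most $4D$ of them remain afterwards.
The graph $G'$ induced by the final paths therefore has maximum degree at most $11D$.

The paths have kept their ends, and a vertex $v$ lies only on paths that initially met $N[v]$.
In each bag of a tree-decomposition of $G'$, replace every vertex by the at most $2D$ members whose paths contain it.
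This gives a tree-decomposition of $F$, so $\tw(F)+1\leq2D(\tw(G')+1)$.
\end{proof}

\section{Random grids and a polynomial bound}\label{sec:poly}

From now on, $w:=\tw(G)$ is assumed to be larger than a suitable absolute constant, and $L:=\lceil\log^2w\rceil$.

\begin{lemma}\label{lem:routing}
There are a set $U\subseteq V(G)$ of size $q$, where $w/\log^{O(1)}w\leq q\leq w$, and a $u$--$v$ path $P_{uv}$ for each $(u,v)\in U^2$, such that every vertex lies on at most $\ell:=qL$ of these paths.
\end{lemma}

\begin{proof}
It suffices to find the paths in the subcubic graph of Theorem~\ref{thm:sparsifier}. Let $q$ be its treewidth.
It has a well-linked set $U$ of size $q$ (see~\cite{HW}), so $|\partial X|\geq\min(|U\cap X|,|U\setminus X|)$ for every~$X$.
By the flow--cut theorem of Leighton and Rao~\cite{LR}, one unit of flow can be sent between every pair of $U$ simultaneously, with edge congestion $O(q\log q)$.
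Draw each $P_{uv}$ independently from its flow.
There are $w^{O(1)}$ edges, so by Chernoff bounds the congestion is $O(q\log w)$ with positive probability.
As the graph is subcubic, the same holds at the vertices.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $|U|=q$, and let a $u$--$v$ path be given for each $(u,v)\in U^2$.
Suppose that at most $q^2/(4g^2)$ of the paths are forbidden, and that each set of a family $\cX$ meets at most $\theta q^2$ of the other paths.
If $8|\cX|(g^2\theta)^D<1$, then there is a family of non-forbidden paths whose intersection graph has treewidth at least $g/2-1$, and of which at most $4D$ meet any given set of~$\cX$.
\end{lemma}

\begin{proof}
Map the vertices of the $g\times g$ grid to $U$ independently and uniformly, and take for each grid edge the path between the images of its ends.
The intersection graph contains the line graph of the grid, which has treewidth at least $g/2-1$.
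A forbidden path is taken with probability at most $1/2$.
The grid is a union of four matchings, and the paths of one matching are independent.
So some set of $\cX$ meets more than $4D$ non-forbidden paths with probability at most $4|\cX|(g^2\theta)^D<1/2$.
\end{proof}

We first obtain a bound that depends mildly on the number of vertices.

\begin{lemma}\label{lem:small}
For every $\varepsilon>0$, an $n$-vertex graph excluding a $k$-vertex planar graph as an induced minor has treewidth at most $O_\varepsilon(n^\varepsilon)\cdot(k\Delta)^{O(1)}$.
The exponent of $k\Delta$ does not depend on~$\varepsilon$.
\end{lemma}

\begin{proof}
Take the paths of Lemma~\ref{lem:routing} and forbid none.
Let $\cX$ consist of the sets $N^2[v]$, and set $\theta:=(\Delta^2+1)L/q$ and $D:=\lceil2/\varepsilon\rceil$.
If Lemma~\ref{lem:grid} applies, it gives a $4D$-scattered family, with $A=\emptyset$.
For a suitable $g=O_\varepsilon(1)\cdot k^{O(1)}$, this contradicts Lemma~\ref{lem:shortcut} and Theorem~\ref{thm:korhonen}.
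Hence $8n(g^2\theta)^D\geq1$, that is,
$\sqrt w\leq q/L\leq g^2(\Delta^2+1)(8n)^{1/D}$.
\end{proof}

A \emph{tree-partition} of a graph is a partition of its vertices into bags indexed by the nodes of a tree, such that each edge lies in one bag or joins two adjacent bags.
Every graph with an edge has a tree-partition with bags of size at most $24\tw(G)\Delta$~\cite{DO}.
The first item below is a consequence of this.

\begin{theorem}[{\cite[Section~7]{BHKM}}]\label{thm:bhkm}
\leavevmode
\begin{itemize}
\item Every graph $G$ has a $3$-edge-coloring whose monochromatic components have $O(\tw(G)\Delta^2)$ vertices.
\item There is a constant $a$ such that if $G$ excludes a $k$-vertex planar graph as an induced minor and has a $3$-edge-coloring whose color classes have treewidth at most $t$, then $\tw(G)\leq(kt\Delta)^a$.
\end{itemize}
\end{theorem}

\begin{polyagain}
If $G$ excludes a $k$-vertex planar graph as an induced minor, then $\tw(G)\leq(k\Delta(G))^{O(1)}$.
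\end{polyagain}

\begin{proof}
Take the coloring from the first item of Theorem~\ref{thm:bhkm}.
Apply Lemma~\ref{lem:small} with $\varepsilon:=1/(2a)$ to the subgraph of $G$ induced by each monochromatic component.
Each color class has treewidth at most $w^{\varepsilon}(k\Delta)^{O(1)}$.
The second item now gives $w\leq\sqrt w\,(k\Delta)^{O(1)}$.
\end{proof}

Together with Lemma~\ref{lem:shortcut}, this has the following consequence.

\begin{corollary}\label{cor:scattered}
If $G$ excludes a $k$-vertex planar graph as an induced minor, then the intersection graph of every $D$-scattered family in $G$ has treewidth at most $(kD)^{O(1)}$.
\end{corollary}

Controlling all balls of radius~2 costs a factor $\Delta^2$.
To pay only $\Delta$, we need the sampled paths to induce a graph of small degeneracy.
We arrange this before sampling, using the following case of a theorem of Hunter, Milojević, Morawski, and Sudakov.

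\begin{theorem}[{\cite[Theorem~1.1]{HMMS}}]\label{thm:degeneracy}
A graph with no $K_{8,8}$ subgraph and no induced subdivision of some $k$-vertex graph is $k^{O(1)}$-degenerate.
\end{theorem}

\begin{lemma}\label{lem:exchange}
Let $G$ exclude a $k$-vertex planar graph as an induced minor, and let $B\subseteq V(G)$.
The paths of any family can be rerouted, keeping their ends, so that
\begin{itemize}
\item no vertex lies on more paths than before;
\item no path gains a vertex outside $B$, or has more vertices in $B$ than before;
\item if each set $N[v]\cap B$ meets at most $D$ paths of a subfamily, then the vertices of $B$ on that subfamily induce a $(kD)^{O(1)}$-degenerate graph.
\end{itemize}
\end{lemma}

\begin{proof}
Subject to the first two items, minimize the total length. Then all paths are induced.
Suppose that the vertices of $B$ on two paths contain a $K_{8,8}$.
Then there is a $K_{4,4}$ with one side $a_1,\dots,a_4$ in this order on one path, and the other side $b_1,\dots,b_4$ in this order on the other path.
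Rerouting them along $a_1b_2a_4$ and $b_1a_2b_4$ contradicts minimality.

By Theorem~\ref{thm:degeneracy}, the graph induced by the vertices of $B$ on any one or two paths has an orientation with out-degrees $k^{O(1)}$.
In the graph of the third item, orient each edge $xy$ according to one path through $x$ and one through~$y$.
At most $D^2$ pairs of paths are used at any vertex, so all out-degrees are at most $k^{O(1)}D^2$.
\end{proof}

\section{Edge cuts}\label{sec:cuts}

We collect three tools on multigraphs.
The first is the Eulerian case of Mader's splitting-off theorem.

\begin{theorem}[\cite{Mader}]\label{thm:mader}
Let $J$ be a multigraph with all degrees even, and let $Z\subseteq V(J)$.
There is a multigraph on $Z$ in which any two vertices have the same edge-connectivity as in $J$, and whose edges correspond to edge-disjoint paths of $J$ with the same ends and no inner vertex in~$Z$.
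\end{theorem}

Given a probability measure $\mu$ on the vertices, call a set $X$ \emph{$W$-light} if $|\partial X|\leq W$ and $\mu(X)\leq1/2$.
The next lemma follows the clustering arguments of Chekuri and Chuzhoy~\cite{CC16}.

\begin{lemma}\label{lem:partition}
A connected multigraph whose singletons are all $W$-light has a partition into connected $W$-light sets such that every $W$-light set meets at most $5W^2$ parts.
\end{lemma}

\begin{proof}
Choose a partition into $W$-light sets with the fewest edges between different parts.
Splitting parts into components, we may assume that they are connected.
Let $X$ be $W$-light, and let $X_0$ be the union of the parts contained in~$X$.
At most $W$ other parts meet $X$, as each contains an edge of $\partial X$.

Let $X'$ be a minimal $W$-light set with $X_0\subseteq X'\subseteq X$.
If a part $Q\not\subseteq X$ meets $X'$, then $|\partial(X'\setminus Q)|>W\geq|\partial X'|$.
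The inequality
\[|\partial(X'\setminus Q)|+|\partial(Q\setminus X')|\leq|\partial X'|+|\partial Q|\]
then shows that $Q\setminus X'$ is $W$-light.
So $X'$ and the nonempty sets $Q\setminus X'$ form another partition into $W$-light sets.
By our choice, at most $|\partial X'|\leq W$ edges join two different parts of~$X_0$.

Every part of $X_0$ has an edge to another part of $X_0$, to one of the other parts meeting $X$, or to the complement of~$X$.
Hence $X_0$ has at most $2W+W^2+W$ parts.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $J$ be a multigraph of treewidth less than $r$ in which all but at most $r$ vertices have degree at least $d\geq1$, and let $0<\varepsilon\leq1/2$.
If $|V(J)|\geq2r/\varepsilon$, then $J$ has a $(1-\varepsilon)d/2$-edge-connected subgraph with at least two vertices, $O(r/\varepsilon)$ vertices, and $O(dr/\varepsilon)$ edges.
\end{lemma}

\begin{proof}
Take a rooted binary tree-decomposition with bags of size at most~$r$.
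Choose a lowest node such that the set $X$ of vertices appearing only in its subtree has size at least $2r/\varepsilon$.
Then $|X|=O(r/\varepsilon)$ and $|N(X)|\leq r$.
With $\kappa:=(1-\varepsilon)d/2$, the set $X\cup N(X)$ spans at least $d(|X|-r)/2\geq\kappa(|X|+r)$ edges.
Keep only $\lceil\kappa(|X|+r)\rceil$ of them.
Now take a subgraph with $n\geq2$ vertices and at least $\kappa(n-1)$ edges, with $n$ minimum.
It is $\kappa$-edge-connected, since otherwise one side of a smaller cut would contradict the choice of~$n$.
\end{proof}

\section{Frames}\label{sec:frame}

In this section and the next two, $G$ is connected, excludes a $k$-vertex planar graph as an induced minor, and satisfies
\begin{equation}\label{eq:assumption}
w\geq\Delta(k\log w)^{c_0},
\end{equation}
where $c_0$ is a sufficiently large absolute constant.
No hidden constant depends on~$c_0$.
A quantity is \emph{polynomial} if it is at most $w^{O(1)}$.

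We encode $G$ by a multigraph $H$, its \emph{frame}, whose edges will later be sampled with some probability~$p$.
The \emph{weight} of an edge set $F$ is $\|F\|:=p|F|$.
In (F2) below, a vertex counts as its own end.

\begin{lemma}\label{lem:frame}
There are a multigraph $H$, a number $p$ such that $1/p$ is a polynomial integer, a probability measure $\mu$ on $V(H)$, a family $\cE$ of subsets of $E(H)$, and a connected set $C_x\subseteq V(G)$ for each $x\in V(H)\cup E(H)$, with the following properties.
\begin{itemize}
\item[\rm(F1)] The treewidth of $H$ is polynomial.
Each vertex $v$ has $\|\partial v\|\leq3L$ and $\mu(v)\leq1/2$.
Each nontrivial cut has weight at least~$L$.
Moreover, $\|\partial X\|\geq m\mu(X)$ whenever $\mu(X)\leq1/2$, where $w/(\Delta(kL)^{O(1)})\leq m\leq w$.
\item[\rm(F2)] If $e=uv$, then $C_e$ meets $C_u$ and $C_v$.
If $C_x$ and $C_y$ touch, then each end of $x$ is within distance $3$ of each end of $y$ in~$H$.
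\item[\rm(F3)] The family $\cE$ contains all the sets $\partial v$.
Its members have weight at most $6L$, and each edge lies in polynomially many of them.
\item[\rm(F4)] If $S\subseteq E(H)$ has at most $80L$ edges in each member of $\cE$, then the family of the sets $C_x$ with $x\in V(H)\cup S$ is $(kL)^{O(1)}$-scattered.
\end{itemize}
\end{lemma}

\begin{proof}
Take $U$, $q$, $\ell$ and the paths $P_{uv}$ from Lemma~\ref{lem:routing}.
Let $G^\circ$ be obtained from $G$ by adding one parallel copy of an edge for each path that uses it.
Let $\nu$ be the uniform measure on $U$, and set $W:=\Delta\ell L$.
By~\eqref{eq:assumption}, we have $\Delta\leq\ell$ and $W\leq q^2/2$.
The multigraph $G^\circ$ has maximum degree at most $3\ell$, and in it
\begin{equation}\label{eq:expansion}
|\partial X|\geq q^2\nu(X)\quad\text{whenever }\nu(X)\leq1/2.
\end{equation}

\smallskip\noindent\emph{Blocks, hubs, and cells.}
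Apply Lemma~\ref{lem:partition} to $G^\circ$, $\nu$ and $W$, and call the parts \emph{blocks}.
By Observation~\ref{obs:group}, gather the blocks into connected groups, each with more than $5W^2$ but polynomially many blocks.
If there are too few blocks, make a single group.
Choose a maximal set of groups at pairwise distance at least~5 in the graph of groups, and call them \emph{hubs}.
Each ball $N^2[v]$ meets at most one hub.
A breadth-first search from the hubs partitions the groups into connected \emph{cells}, each containing one hub and polynomially many blocks.

Let $B$ be the set of vertices within distance~2 of a block other than their own.
Each cell has polynomially many vertices in~$B$.
For $v\in V(G)$ in the block $X$, call $N[v]\cap B$ and $X\setminus B$ the \emph{test sets} of~$v$.
Since $N^2[v]\setminus B\subseteq X$, we have:
\begin{equation}\label{eq:test}
\text{a path $P$ with $V(P)\cap B\subseteq A$ that meets $N^A[v]$ meets a test set of $v$.}
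\end{equation}

Fix a polynomial integer $M\geq2$ such that at most $M/(5q^2)$ edges of $G^\circ$ leave any cell.
A path is \emph{long} if it meets at least $M$ cells, and \emph{short} otherwise.
If a family of long paths uses each edge of $G^\circ$ at most $5q^2$ times, then each cell meets at most $M$ of them.
By Hall's theorem, we can then assign distinct cells to these paths so that each path meets its cell.

\smallskip\noindent\emph{Many paths are long.}
Let $\cL$ be the family of the long paths $P_{uv}$.
We claim that $|\cL|>q^2/(4g^2)$ for some $g=(kL)^{O(1)}$.
Suppose not. Forbid the long paths, and apply Lemma~\ref{lem:exchange} to the short ones.
Each set $N[v]\cap B$ meets at most $(\Delta+1)\ell\leq W$ of them.
Before the rerouting, at most $W$ paths left a block $X$, and by~\eqref{eq:expansion} at most $(q\nu(X))^2\leq W$ paths lay inside it.
So every test set meets at most $2W$ of the rerouted paths.

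These paths have polynomially many vertices in $B$ in total, so the family $\cX$ of distinct test sets that they meet has polynomial size.
By~\eqref{eq:assumption}, $\theta:=2W/q^2$ satisfies $g^2\theta\leq1/2$.
Hence Lemma~\ref{lem:grid} applies with $D=L$.
Let $A$ be the set of vertices of $B$ on the resulting family.
By~\eqref{eq:test} and Lemma~\ref{lem:exchange}, this family is $(kL)^{O(1)}$-scattered, with a bound independent of~$g$.
This contradicts Corollary~\ref{cor:scattered} when $g$ is a large enough power of $kL$, and proves the claim.
In particular there are at least two cells, so every hub has more than $5W^2$ blocks.

\smallskip\noindent\emph{Paths for expansion.}
Assign distinct cells to the paths $P\in\cL$, and pick a vertex $x_P$ of $P$ in its cell.
Let $\mu$ be the uniform measure on these cells.
For each ordered pair of distinct paths $P=P_{uv}$ and $P'=P_{u'v'}$ of $\cL$, choose an $x_P$--$x_{P'}$ path within $P\cup P_{uu'}\cup P'$.
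The resulting family $\cR_1$ uses each edge of $G^\circ$ at most $3q^2$ times.

\smallskip\noindent\emph{Paths for connectivity.}
Temporarily add to $G^\circ$ a sink joined to each vertex of $U$ by $q$ edges.
No set $X$ containing a hub is $W$-light, so every such set has $|\partial X|+q^2\nu(X)\geq W$.
By Menger's theorem, each hub has $W$ edge-disjoint paths to the sink.
Remove the sink, and for each hub add a new vertex, joined by $W$ edges to the starting vertices of its paths.

Consider a cut separating two new vertices.
One side meets $V(G)$ in a set $X$ with $\nu(X)\leq1/2$, and this side contains a new vertex~$z$.
If $b$ edges at $z$ end in $X$, then $b\leq|\partial X|+q^2\nu(X)\leq2|\partial X|$ by~\eqref{eq:expansion}, where $\partial X$ is taken in~$G^\circ$.
So the cut has at least $b/2+(W-b)\geq W/2$ edges.

Double all edges and apply Theorem~\ref{thm:mader} to the set of new vertices.
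We get paths of $G$ between hubs that use each edge of $G^\circ$ at most twice, and that form a $W$-edge-connected multigraph of maximum degree at most $2W$ on the hubs.
Let $\cR_2$ contain $q^2$ copies of each of these paths.

\smallskip\noindent\emph{Threads.}
The family $\cR_1\cup\cR_2$ uses each edge of $G^\circ$ at most $5q^2$ times.
Divide each of its paths into consecutive vertex-disjoint subpaths meeting exactly $M$ cells, and a short remainder.
Assign distinct cells to all these long subpaths, and pick a vertex of each in its cell.
Cut the paths of $\cR_1\cup\cR_2$ at the picked vertices.
Each piece meets at most $2M$ cells.
Discard the pieces with both ends in the same cell, apply Lemma~\ref{lem:exchange} to the others, and call the results \emph{threads}.

A thread has polynomially many vertices in $B$, and so meets polynomially many blocks.
Each vertex lies on at most $15q^2\ell$ threads.
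For each block $X$, the set $X\setminus B$ meets at most $5q^2W$ threads, since before the rerouting each of them used an edge leaving~$X$.
A cell contains at most $2q^2W$ thread ends that are ends of paths of $\cR_2$, and these lie in its hub.
It contains at most $2q^2+2$ other thread ends, which we call \emph{loose}.

\smallskip\noindent\emph{The frame.}
The vertices of $H$ are the cells, and $C_v$ is the hub of the cell~$v$.
There are two kinds of edges.
\begin{itemize}
\item Each thread gives parallel edges of total weight $1/(q^2\Delta\ell)=L/(q^2W)$ between the cells of its ends.
For these edges, $C_e$ consists of the thread and the cells of its loose ends.
\item Any two adjacent cells are joined by a \emph{link} $e$, with $C_e$ their union.
For each thread, any two cells that it meets are also joined by a link $e$, with $C_e$ the union of all cells that the thread meets.
\end{itemize}
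Each cell lies in $C_e$ for polynomially many links~$e$.
We can therefore take for $1/p$ a polynomial multiple of $q^2\Delta\ell$ such that, for every $v\in V(G)$, the links with $C_e\cap N^2[v]\neq\emptyset$ have weight at most~1.

The cells met by any $C_x$ form a clique of $H$ containing the ends of $x$, and adjacent cells are linked.
This gives (F2).
It also shows that closed neighborhoods in $H$ are connected in the graph of cells, which is a minor of~$G$.
In a tree-decomposition of that graph, replace each cell by its closed neighborhood in $H$.
The result is a tree-decomposition of $H$ of polynomial width.

Counting thread ends and links gives $\|\partial v\|\leq3L$.
The paths of $\cR_1\cup\cR_2$ become edge-disjoint walks in~$H$.
Those of $\cR_2$ give weight at least $L$ to each nontrivial cut.
If $\mu(X)\leq1/2$, those of $\cR_1$ give
\[\|\partial X\|\geq\frac{\mu(X)|\cL|^2}{q^2\Delta\ell}\geq m\mu(X),\qquad\text{where } m:=\frac{q}{16g^4\Delta L}.\]
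This proves (F1).

For $v\in V(G)$, let $E_v$ consist of the edges whose thread meets a test set of $v$, the edges whose thread has a loose end in a cell meeting $N^2[v]$, and the links with $C_e\cap N^2[v]\neq\emptyset$.
Then $\|E_v\|\leq30+5L+6+1\leq6L$.
If $N[v]\cap B=\emptyset$, then $E_v$ depends only on the block of $v$, so each block gives polynomially many distinct sets~$E_v$.
An edge $e$ lies in $E_v$ only if the block of $v$ is within distance~2, in the graph of blocks, of a block met by~$C_e$.
So (F3) holds for the family $\cE$ of all distinct sets $E_v$ and all cuts around single vertices of~$H$.

Finally, given $S$ as in (F4), let $A$ be the set of vertices of $B$ on the threads of~$S$.
By Lemma~\ref{lem:exchange}, $G[A]$ is $(kL)^{O(1)}$-degenerate.
By~\eqref{eq:test}, if $e\in S$ and $C_e$ meets $N^A[v]$, then $e\in E_v$.
At most one hub meets $N^A[v]$, and (F4) follows.
\end{proof}

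\section{Sampling the frame}\label{sec:sampling}

Fix a frame as in Lemma~\ref{lem:frame}.
Call $S\subseteq E(H)$ \emph{sparse} if it has at most $40L$ edges in each member of~$\cE$.
Thus (F4) applies to the union of two sparse sets.

\begin{lemma}\label{lem:sample}
Let $\cF$ be a family of subsets of $E(H)$ such that $\sum_{F\ni e}\exp(-\|F\|/16)\leq\exp(-L/100)$ for every edge~$e$.
Then some sparse set $S$ satisfies $|S\cap F|\geq\|F\|/2$ for all $F\in\cF$.
\end{lemma}

\begin{proof}
Put each edge in $S$ independently with probability~$p$.
For $F\in\cE$, the event $|S\cap F|>40L$ has probability at most $2^{-40L}$; we give it the parameter $x=2^{-L}$ in the local lemma.
For $F\in\cF$, the event $|S\cap F|<\|F\|/2$ has probability at most $\exp(-\|F\|/8)$; we give it $x=\exp(-\|F\|/16)$.

By (F3), the parameters of the events involving a given edge sum to at most $\eta:=2\exp(-L/100)$.
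The product of $1-x$ over all events involving an edge of $F$ is therefore at least $\exp(-2\eta|F|)$.
As $1/p$ is polynomial, this is at least $\exp(-\|F\|/16)$.
The condition of the local lemma follows for both kinds of events.
\end{proof}

The next proof contracts highly connected subgraphs one after another, in the spirit of Benczúr and Karger~\cite{BK}.

\begin{lemma}\label{lem:tree}
The frame has a spanning tree with a sparse edge set.
\end{lemma}

\begin{proof}
Every contraction of $H$ has polynomial treewidth, and its nontrivial cuts have weight at least~$L$.
By Lemma~\ref{lem:dense} with $\varepsilon=1/2$, if it has at least two vertices, then it has a subgraph with at least two and polynomially many vertices whose nontrivial cuts all have weight at least $L/4$.
(If it is too small for the lemma, take the whole multigraph.)
Contract such subgraphs until one vertex is left, and let $\cF$ consist of all their nontrivial cuts.

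Each edge lies in at most one of these subgraphs.
For an integer $\alpha\geq1$, a connected $n$-vertex multigraph has at most $n^{2\alpha}$ cuts of size at most $\alpha$ times the minimum~\cite{KS}.
The sum in Lemma~\ref{lem:sample} is thus at most $\sum_{\alpha\geq1}w^{O(\alpha)}\exp(-\alpha L/64)\leq\exp(-L/100)$.
We obtain a sparse set meeting every member of $\cF$, and such a set connects $V(H)$.
\end{proof}

\section{Hitting balanced cuts}\label{sec:hitting}

Fix a tree $T$ as in Lemma~\ref{lem:tree}.
A cut of $H$ is \emph{balanced} if both sides have measure at least $1/4$.
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:hitting}
There is an absolute constant $c_1$ such that the following holds for every integer $K\geq80L$ with $K^{c_1}\leq m$.
There are a sparse set $S$ and sets $Z_0,\dots,Z_{t-1}\subseteq E(H)$ such that
\begin{itemize}
\item ends of edges from different sets $Z_j$ are at distance more than $9$ in $H$, and
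\item every balanced cut contains more than $K$ edges of $S\cup E(T)$, or meets more than $K$ of the sets~$Z_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda:=K^{c_2}$ for a large integer constant $c_2$, and set
\[\beta:=100K^2\lambda,\qquad t:=100K^2,\qquad W_j:=j\beta.\]
We choose $c_1$ so that $4(K+1)W_t<m$. In particular $W_t\leq w$.
Call a quantity \emph{moderate} if it is at most $2^{K^{O(1)}}$, with a hidden constant independent of~$c_2$.
Polynomial quantities are moderate, and so is the $K$th power of a moderate quantity.

Obtain $H^+$ from $H$ by adding \emph{dummy} edges of total weight $\lambda$ parallel to each edge of~$T$.
In this proof, $\partial$ and $E(\cdot,\cdot)$ refer to~$H^+$.
Each vertex has $\|\partial v\|\leq3L+K\lambda\leq W_1$.

\smallskip\noindent\emph{A hierarchy of partitions.}
Let $\cP_0$ be the partition of $V(H)$ into singletons.
We construct successively coarser partitions $\cP_1,\dots,\cP_t$, and set $\cP_{t+1}:=\{V(H)\}$.
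The \emph{children} of a part of $\cP_j$ are the parts of $\cP_{j-1}$ that it contains.
For $1\leq j\leq t$ we require the following.
\begin{itemize}
\item[(P1)] Each $Q\in\cP_j$ has $\|\partial Q\|\leq W_j$ and $\mu(Q)\leq1/2$.
\item[(P2)] If $Q\in\cP_j$ is divided into two unions of children $X$ and $X'$, then
\[\|E(X,X')\|>\min(\|\partial X\cap\partial Q\|,\|\partial X'\cap\partial Q\|)-\lambda/2.\]
\item[(P3)] A union $X$ of parts of $\cP_j$ with $\|\partial X\|\leq W_j$ and $\mu(X)\leq1/2$ has fewer than $s$ parts, where $s$ is moderate.
\end{itemize}
To get $\cP_j$, apply Lemma~\ref{lem:partition} to $H^+/\cP_{j-1}$ with $W=W_j/p$.
Then, as in well-linked decompositions~\cite{Racke,CC16}, keep dividing any part that violates (P2).
Both new parts have boundary weight at most $\|\partial Q\|-\lambda/2$.
So (P1) is preserved, and each original part ends up in at most $2^{2W_t/\lambda}=2^{O(K^4)}$ pieces.
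This gives (P3).

Suppose that $X$ and $X'$ in (P2) are nonempty and not joined by an edge of~$T$.
Each of them is then incident to an edge of $T$ leaving $Q$, so $\|E(X,X')\|>\lambda/2$.
We call such a set $E(X,X')\subseteq E(H)$ a \emph{seam}.
By induction, all parts are connected in~$H$.
The forest $T[Q]$ has at most $W_t/\lambda$ components, so $Q$ has moderately many seams.

Let $E_j$ be the set of edges of $H$ between different parts of~$\cP_j$.
For $0\leq j<t$, let $Z_j$ consist of the edges of $E_j$ whose ends are at distance more than~9 from all ends of edges of~$E_{j+1}$.
As $E_0\supseteq E_1\supseteq\cdots$, the first item of the lemma holds.

\smallskip\noindent\emph{Windows and the sample.}
We will specify subsets of $E(H)$ called \emph{windows}.
Each window has moderate size, and each edge lies in moderately many windows.
For $0\leq j<t$ and $Q\in\cP_{j+1}$, the edges of $E_j\setminus Z_j$ inside $Q$ form a window.
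It has polynomial size, because these edges lie within distance~9 of $\partial Q$.
The other windows are specified in the proof of Claim~\ref{cl:local}.
All of them depend only on $H$, $T$ and the hierarchy.

Let $\cF$ contain all seams, and all sets of weight at least $\lambda$ that are the intersection of a window with a cut containing at most $K$ edges of~$T$.
We count these intersections through the tree, as in~\cite{Karger}.
For a window with $b$ edges, the subtree of $T$ spanning their ends consists of at most $4b$ paths between such ends and branch vertices.
The intersection is determined by which of these paths the cut meets an odd number of times, so there are at most $(4b+1)^K$ possibilities.

Each edge thus lies in moderately many members of $\cF$, all of weight at least $\lambda/2$.
For $c_2$ large enough, Lemma~\ref{lem:sample} gives a sparse set $S$ with at least $\lambda/4>K$ edges in each member of~$\cF$.

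\smallskip\noindent\emph{Following a cut through the hierarchy.}
Suppose that a balanced cut violates the second item, and call its edges \emph{crossing}.
It contains no member of $\cF$. So it contains no seam, and
\begin{equation}\label{eq:window}
\text{the crossing edges of each window have weight less than $\lambda$.}
\end{equation}
The crossing dummy edges have weight at most $K\lambda$.

Call a part \emph{split} if it meets both sides.
Every split part contains a crossing edge of~$T$.
Indeed, a lowest counterexample would have no split child, and the cut would contain one of its seams.
So each $\cP_j$ has at most $K$ split parts.

For a part $Q$, classify the edges of $\partial Q$ by the side of their end in $Q$, and let $\rho(Q)$ be the smaller of the two weights.
Unsplit parts have $\rho(Q)=0$.
\emph{Rounding} the cut at level $j$ means moving each split part of $\cP_j$ entirely to its side of larger weight, with ties broken arbitrarily.
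For $Q\in\cP_{j+1}$, let $\sigma(Q)$ be the sum of $\rho$ over the children of $Q$, and let $\chi(Q)$ be the weight of the crossing edges of $E_j$ inside~$Q$.

\begin{claim}\label{cl:local}
Let $1\leq j\leq t$ and $Q\in\cP_{j+1}$.
If $\sigma(Q)\leq W_j/2-\beta$, then $\chi(Q)\leq(K+1)\lambda$.
\end{claim}

We first finish the proof assuming the claim.
Let $0\leq j<t$, let $Q\in\cP_{j+1}$ be split, and let $X,X'$ be the two sides of $Q$ after rounding at level~$j$.
Among the ends in $Q$ of edges leaving its children, the moved ones have total weight $\sigma(Q)$.
Write $\sigma(Q)=\sigma_{\rm in}+\sigma_{\rm out}$, according to whether the edge lies inside $Q$ or in $\partial Q$.
Then
\[
\|E(X,X')\|\leq\chi(Q)+K\lambda+\sigma_{\rm in},\qquad
\rho(Q)\leq\min(\|\partial X\cap\partial Q\|,\|\partial X'\cap\partial Q\|)+\sigma_{\rm out}.
\]
By (P2), it follows that
\begin{equation}\label{eq:step}
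\rho(Q)\leq\sigma(Q)+3K\lambda\quad\text{if }\chi(Q)\leq(K+1)\lambda.
\end{equation}
If the cut avoids $Z_j$, then $\chi(Q)<\lambda$ by~\eqref{eq:window}, so~\eqref{eq:step} applies.
There are at most $K$ other indices~$j$.
For these, either~\eqref{eq:step} applies by Claim~\ref{cl:local}, or $\sigma(Q)>W_j/2-\beta$.
The latter case includes $j=0$, and in it $\rho(Q)\leq W_{j+1}/2\leq\sigma(Q)+2\beta$.
Summing over the split parts of all levels,
\[\sigma(V(H))=\sum_{Q\in\cP_t}\rho(Q)\leq tK\cdot3K\lambda+K^2\cdot2\beta=W_t/20.\]

Claim~\ref{cl:local} therefore applies to $Q=V(H)$.
So the cut rounded at level $t$ has weight at most $W_t/20+(2K+1)\lambda\leq W_t$.
By (F1), one of its sides has measure at most $W_t/m$.
By (F1) and (P1), each split part of $\cP_t$ also has measure at most $W_t/m$.
One side of the original cut thus has measure at most $(K+1)W_t/m<1/4$, a contradiction.

\smallskip\noindent\emph{Proof of Claim~\ref{cl:local}.}
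Let $J:=H^+/\cP_j$, and view $Q$ as a subset of $V(J)$.
The maximum degree and treewidth of $J$ are polynomial, and so is $|\partial Q|$.
Whenever we find below that $|V(J)|$ is moderate, we make all edges of $E_j$ inside $Q$ one window, and the claim follows from~\eqref{eq:window}.

So assume $|V(J)|\geq s$.
By Observation~\ref{obs:group}, partition $V(J)$ into groups of moderate size at least $s$, each connected by edges of~$T$.
The graph of groups has a rooted tree-partition with bags of moderate size.
By connectivity, each bag has moderately many children.
Color each group by the depth of its bag modulo $K+1$.
We carry out the following construction for each color.

Call the groups of this color \emph{anchors}, and the components of $J$ minus the anchors \emph{patches}.
A patch spans at most $K$ consecutive depths, so it has moderate size.
We may assume that there are two anchors, as otherwise $|V(J)|$ is moderate.
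Contract each anchor.
By (P3), every cut separating two anchors has weight more than~$W_j$.
Replace each edge by two edges of weight $p/2$, and apply Theorem~\ref{thm:mader} to the anchors.
This gives a multigraph $J'$ on the anchors whose nontrivial cuts have weight at least~$W_j$.
Each edge of $J'$ corresponds to a path whose inner vertices lie in one patch.
The treewidth of $J'$ is moderate: contract the anchors and patches of $J$, take a tree-decomposition, and replace each patch by its neighboring anchors.

Call an edge of $J'$ \emph{internal} if its path and its two anchors lie in~$Q$.
Any other edge at an anchor inside $Q$ uses an edge of $\partial Q$ or ends at an anchor containing one.
There are moderately many such edges.

Consider the multigraph of internal edges on the anchors inside~$Q$.
We repeatedly contract connected subgraphs of it, and call its current vertices \emph{classes}.
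All but moderately many classes have weighted degree at least~$W_j$.
As long as the number of classes exceeds a suitable moderate bound, Lemma~\ref{lem:dense} with $\varepsilon=1/t$ gives a subgraph of moderate size whose nontrivial cuts have weight at least $W_j/2-\beta/2$.
We make the edges of $H$ on its paths a window, and contract it.
In the end, moderately many classes remain.

Assign an anchor to each vertex of $Q$ as follows.
A vertex in an anchor gets that anchor.
A vertex in a patch gets an anchor that it reaches along edges of $T$ through its patch.
Call the vertex \emph{exceptional} if its anchor is not contained in~$Q$.
Its anchor or its patch is then incident to $\partial Q$, so moderately many vertices are exceptional.
The \emph{region} of a class is the set of vertices assigned to its anchors.
We add the following windows, all consisting of edges of $E_j$ inside~$Q$.
\begin{itemize}
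\item For each patch, the edges incident to it form a window. Let $b$ be a moderate bound on the size of these windows.
\item One \emph{final} window contains the edges incident to exceptional vertices and, for each pair of regions, $Kb+\lambda/p$ of the edges between them (all of them if there are fewer).
\end{itemize}
Each edge lies in $O(1)$ windows per level and color, as required.

Now consider our cut.
It has at most $K$ edges of $T$, so for some color no anchor contains a crossing edge of~$T$.
Fix that color. Each anchor then lies on one side.

We show that each class also lies on one side.
Otherwise, consider the first contracted subgraph with classes on both sides.
Its edges between the two sides have weight at least $W_j/2-\beta/2$, and each of their paths crosses the cut rounded at level~$j$.
After discarding dummy edges and edges with a moved end, its window still has crossing edges of weight at least
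\[W_j/2-\beta/2-K\lambda-\sigma(Q)\geq\beta/2-K\lambda\geq\lambda.\]
This contradicts~\eqref{eq:window}.

Call a patch \emph{hit} if it contains an end of a crossing edge of~$T$.
At most $K$ patches are hit, since distinct patches are not adjacent.
A non-exceptional vertex of $Q$ outside the hit patches is an unsplit part, and lies on the side of its class.
If two regions of classes on opposite sides were joined by $Kb+\lambda/p$ edges of $H$, the final window would contradict~\eqref{eq:window}.
So all edges of $H$ between such regions are in the final window.
Hence every edge counted in $\chi(Q)$ lies in the final window or in the window of a hit patch.
By~\eqref{eq:window}, $\chi(Q)\leq(K+1)\lambda$.
This proves the claim and the lemma.
\end{proof}

\section{The nearly linear bound}\label{sec:main}

It remains to turn the sets of Lemma~\ref{lem:hitting} into a scattered family.

\begin{mainagain}
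There is an absolute constant $c$ such that every graph $G$ excluding a $k$-vertex planar graph as an induced minor satisfies $\tw(G)\leq \Delta(G)\,(k\log\Delta(G))^{c}$.
\end{mainagain}

\begin{proof}
We may assume that $G$ is connected.
By Theorem~\ref{thm:poly}, $\log w=O(\log(k\Delta))$, so it suffices to refute~\eqref{eq:assumption}.
Suppose that it holds, and take the frame $H$ and the tree $T$ of Lemmas~\ref{lem:frame} and~\ref{lem:tree}.

Let $D=(kL)^{O(1)}$ be the bound in (F4).
By Corollary~\ref{cor:scattered}, there is an integer $K_0=(kL)^{O(1)}$ such that every $(2D+1)$-scattered family in an induced subgraph of $G$ has an intersection graph of treewidth less than~$K_0$.
Set $K:=80LK_0$.
For $c_0$ large enough, we have $K^{c_1}\leq m$.
Let $S$ and $Z_0,\dots,Z_{t-1}$ be given by Lemma~\ref{lem:hitting}, and let $Z:=\bigcup_jZ_j$.

Let $\cC_0$ be the family of the sets $C_x$ with $x\in V(H)\cup S\cup E(T)$.
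By (F4), it is $D$-scattered, with some set~$A$.
Let $Y_j$ be the union of the sets $C_e$ with $e\in Z_j$ and of all members of $\cC_0$ that touch one of them.
If $Y_i$ and $Y_j$ touched for some $i\neq j$, then (F2) would place an edge of $Z_i$ within distance~9 of an edge of~$Z_j$.
So they do not touch.
Call the components of the graphs $G[Y_j]$ \emph{zones}.
Let $\cC$ consist of $\cC_0$ and the zones, and let $G'$ be the subgraph induced by the union of~$\cC$.

We check that $\cC$ is $(2D+1)$-scattered in $G'$, using the set $A\cap V(G')$ and taking neighborhoods in~$G'$.
The zones are disjoint.
It therefore suffices to show that a zone meeting $N^A[v]$ contains $v$, or contains a member of $\cC_0$ that meets $N^A[v]$.
Let $y\in N^A[v]$ lie in the zone.
If $y$ lies in a member of $\cC_0$ contained in the zone, we are done.
Otherwise $y\in C_e$ for some $e\in Z$. Pick $x\in N[v]\cap N[y]$.
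If $x$ lies in a member of $\cC_0$, then this member meets $N[v]$, and it is contained in the zone because it touches~$C_e$.
If not, then $x\in C_{e'}$ for some $e'\in Z$.
The vertex $v$ lies in a member of $\cC_0$ or in a set $C_{e''}$ with $e''\in Z$, and this set touches~$C_{e'}$.
So $v$ is in the zone.

The intersection graph of $\cC$ thus has treewidth less than~$K_0$.
Give the member $C_v$ weight $\mu(v)$ for each $v\in V(H)$, and all other members weight~0.
There is a set $\cY$ of at most $K_0$ members whose removal leaves only components of weight at most $1/2$.
Partition $V(H)$ according to these components, with a singleton for each $v$ such that $C_v\in\cY$.
All classes have measure at most $1/2$, so they can be arranged into the two sides of a balanced cut of~$H$.

Let $e=uv$ be an edge of this cut.
If $e\in S\cup E(T)$, then one of $C_u$, $C_e$, $C_v$ is in~$\cY$.
Each vertex is incident to at most $80L$ edges of $S\cup E(T)$, so the cut has at most $80LK_0=K$ such edges.
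If $e\in Z_j$, then $\cY$ contains $C_u$, $C_v$, or the zone containing~$C_e$.
Each member of $\cY$ accounts in this way for at most one index $j$, so the cut meets at most $K_0\leq K$ of the sets~$Z_j$.
This contradicts Lemma~\ref{lem:hitting}.
\end{proof}

\end{document}
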